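\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{re}{Remark}

\begin{document}

\begin{center}
{\Large\bfseries A short proof of Randrianarivony's theorem on coarse embeddings into a Hilbert space\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

Let $(X,d)$ be a metric space and $H$ a Hilbert space. A {\sl coarse embedding\/} of $X$ into $H$ is a map $f:X\to H$, possibly discontinuous, for which one can find non-decreasing functions $\varphi_1,\varphi_2:[0,\infty)\to[0,\infty)$ with
\begin{enumerate}
\item $\varphi_1(d(x,y))\leq \|f(x)-f(y)\| \leq \varphi_2(d(x,y))$ for all $x,y\in X$,
\item $\lim_{t\to\infty}\varphi_1(t)=\infty$.
\end{enumerate}
For a quasi-Banach space we read $\|x-y\|$ in place of $d(x,y)$. The usual metrics on such a space, which are powers of equivalent quasi-norms, give the same notion. Scalars are real; see Remark 2 for the complex case.

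Randrianarivony \cite{R} showed that the quasi-Banach spaces admitting such an embedding are, up to isomorphism, those contained in a space $L_0(\mu)$ of random variables with convergence in probability. Aharoni, Maurey and Mityagin \cite{AMM} had proved the same for uniform embeddings. The additional difficulty in the coarse case is to obtain continuity. In \cite{R}, and again in the later treatments of Kraus \cite{K} and Braga \cite{B}, this is done by the method of Johnson and Randrianarivony \cite{JR}. One shows that $f$ is Lipschitz for large distances, realizes a small power of the Hilbert metric in a second Hilbert space, restricts the resulting map to a net, and extends it back to $X$ by the extension theorem for H\"older maps into a Hilbert space \cite[Theorem 19.1]{WW}. For the opposite implication, \cite{R} uses type and Nikishin's factorization theorem to pass from $L_0$ to some $L_r$, and then a theorem of Nowak \cite{N}.

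The proof below uses none of these steps. It rests on one observation: among the positive definite functions obeying given bounds on open sets, one with the least value at the origin is automatically continuous. The opposite implication is given by an explicit formula.

\begin{thm}[Randrianarivony]
For a quasi-Banach space $X$, coarse embeddability into a Hilbert space is equivalent to the existence of a linear isomorphism from $X$ onto a subspace of $L_0(\mu)$, for some probability space $(\Omega,\mathcal{B},\mu)$.
\end{thm}

The contribution of this note is the minimization in Proposition 1. It is a relative of the minimal norm argument of Alaoglu and Birkhoff \cite{AB}, and the idea of extracting a continuous part from a discontinuous representation by averaging near the identity goes back to de Leeuw and Glicksberg \cite{dLG}. The remaining ideas are known. The invariant mean and the passage from a positive definite function to an operator into $L_0$ are used as in \cite{AMM} (see also \cite[Proposition 8.7]{BL}), and the check that this operator is an isomorphism follows \cite{R}. The explicit embedding is a case of the summation device of Dadarlat and Guentner \cite{DG}, which was applied to dilates of a single map by Kraus \cite{K} and Rosendal \cite{Ro}.

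A symmetric real kernel $K$ on a set is {\sl positive definite\/} if every finite sum $\sum_{j,k}c_jc_kK(x_j,x_k)$ with real $c_j$ is non-negative. A real function $v$ on a vector space is positive definite if the kernel $v(x-y)$ is. Besides Tychonoff's theorem we need the following textbook facts, all of which also underlie the proof in \cite{R}.
\begin{enumerate}
\item[(a)] The kernel $e^{-\|\xi-\eta\|^2}$ on a Hilbert space is positive definite \cite[Chapter 8]{BL}.
\item[(b)] Every abelian group $X$ has an invariant mean, that is, a positive, translation invariant linear functional $M$ on $\ell_\infty(X)$ with $M(1)=1$ \cite[Theorem C.1]{BL}.
\item[(c)] A continuous positive definite function on $\mathbb{R}^n$ with value $1$ at $0$ is the characteristic function of a unique probability measure (Bochner). For any set $I$, consistent Borel probability measures on the spaces $\mathbb{R}^J$, $J\subset I$ finite, are the marginals of a probability measure on $\mathbb{R}^I$ (Kolmogorov).
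\item[(d)] Real random variables $Z_n$ tend to $0$ in probability if and only if $\mathbb{E}e^{itZ_n}\to1$ for every $t\in\mathbb{R}$ (L\'evy).
\end{enumerate}

\begin{pr}
Suppose that there is a coarse embedding $f$ of the quasi-Banach space $X$ into a Hilbert space. Then there are a continuous positive definite function $u:X\to[0,1]$ and constants $\theta<1$ and $\rho>0$ such that $u(0)=1$, and $u(x)\leq\theta$ whenever $\|x\|\geq\rho$.
\end{pr}

\noindent{\it Proof:}
Choose $r,R>0$ with $\varphi_2(r)<\varphi_1(R)$, and put $a=e^{-\varphi_2(r)^2}$ and $b=e^{-\varphi_1(R)^2}$, so that $0<b<a$. Let $V$ and $W$ be the interiors of $\{x:\|x\|\leq r\}$ and $\{x:\|x\|\geq R\}$. Then $0\in V$, and $W$ contains every $x$ with $\|x\|\geq\rho:=2\kappa R$, where $\kappa$ is the constant in the quasi-triangle inequality. Consider
$$\mathcal{P}=\{v\in[0,1]^X:\ v\text{ is positive definite},\ v\geq a\text{ on }V,\ v\leq b\text{ on }W\}.$$

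This set is not empty. Indeed, $K(x,y)=e^{-\|f(x)-f(y)\|^2}$ is positive definite by (a). Put $v_0(x)=M_zK(z+x,z)$, where $M_z$ is an invariant mean acting in the variable $z$. By invariance $v_0(x-y)=M_zK(z+x,z+y)$, so $v_0$ is positive definite. The required bounds hold for $K(z+x,z)$ for every $z$, and hence for $v_0(x)$.

Also, $\mathcal{P}$ is closed in the compact product space $[0,1]^X$. We can therefore choose $v\in\mathcal{P}$ with $v(0)$ as small as possible. We claim that $v$ is continuous.

The formula $\langle\delta_x,\delta_y\rangle=v(x-y)$ defines a semi-inner product on the finitely supported real functions on $X$. The Cauchy--Schwarz inequality gives $v\leq v(0)$ and
$$|v(x)-v(y)|^2=\langle\delta_x-\delta_y,\delta_0\rangle^2\leq 2v(0)\bigl(v(0)-v(x-y)\bigr).$$
So if $v$ is not continuous, there are $\epsilon>0$ and $h_n\to0$ with $v(h_n)\leq v(0)-2\epsilon$ for all $n\geq1$. Define $v_n\in[0,1]^X$ by
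$$v_n(x)=\tfrac14\bigl(v(x-h_n)+2v(x)+v(x+h_n)\bigr).$$
Then $v_n(0)\leq v(0)-\epsilon$, and $v_n$ is positive definite because
$$4v_n(x-y)=\langle\delta_x+\delta_{x+h_n},\,\delta_y+\delta_{y+h_n}\rangle.$$
Since $V$ is open, each $x\in V$ satisfies $x\pm h_n\in V$, and thus $v_n(x)\geq a$, for all large $n$. In the same way each $x\in W$ satisfies $v_n(x)\leq b$ for all large $n$. Hence a cluster point $w$ of $(v_n)$ in $[0,1]^X$ belongs to $\mathcal{P}$ and has $w(0)\leq v(0)-\epsilon$, contrary to the choice of $v$.

This proves the claim. As $v(0)\geq a$, we may take $u=v/v(0)$ and $\theta=b/a$. \hfill$\square$

\bigskip

\noindent{\it Proof of Theorem 1:}

Suppose first that $X$ is isomorphic to a subspace of $L_0(\mu)$, and identify it with that subspace. Write $N(x)=\mathbb{E}\min(1,|x|)$, so that $N(x_n)\to0$ if and only if $\|x_n\|\to0$. Thus there are numbers $c>0$ and $0<t_n\leq 1/n$, $n\geq1$, such that
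$$N(x)\geq c\ \text{ if }\|x\|\geq1,\qquad N(t_nx)\leq2^{-n}\ \text{ if }\|x\|\leq n.$$
Since $N\leq1$, the function $g(x)=\sum_{n\geq1}N(t_nx)$ satisfies
\begin{equation}\label{g}
c\cdot\#\{n:t_n\|x\|\geq1\}\ \leq\ g(x)\ \leq\ \|x\|+1.
\end{equation}
The left side is a non-decreasing function of $\|x\|$ which tends to infinity.

Let $S(x)\in L_2(\Omega\times\mathbb{R})$ be the indicator of $\{(\omega,s):x(\omega)\leq s\leq x(\omega)+1\}$, where $\mathbb{R}$ carries Lebesgue measure. The symmetric difference of $[\alpha,\alpha+1]$ and $[\beta,\beta+1]$ has length $2\min(1,|\alpha-\beta|)$, so $\|S(x)-S(y)\|^2=2N(x-y)$. Therefore
$$F(x)=\bigl(S(t_nx)-S(0)\bigr)_{n\geq1}$$
lies in the Hilbert space $\ell_2(L_2(\Omega\times\mathbb{R}))$, and $\|F(x)-F(y)\|^2=2g(x-y)$. By (\ref{g}), $F$ is a coarse embedding.

\medskip

Now suppose that $X$ coarsely embeds into a Hilbert space, and take $u$, $\theta$, $\rho$ from Proposition 1. Fix a Hamel basis $(e_j)_{j\in I}$ of $X$. For each finite $J\subset I$, the function $s\mapsto u(\sum_{j\in J}s_je_j)$ is by (c) the characteristic function of a probability measure on $\mathbb{R}^J$. These measures are consistent, by uniqueness, so they are the marginals of a probability measure $\mu$ on $\mathbb{R}^I$. Let $U:X\to L_0(\mu)$ be the linear map sending $e_j$ to the $j$th coordinate function. Then $\mathbb{E}e^{iUx}=u(x)$ for all $x\in X$, and (d) shows that
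$$Ux_n\to0\text{ in }L_0(\mu)\quad\Longleftrightarrow\quad u(tx_n)\to1\text{ for every }t\in\mathbb{R}.$$
If $x_n\to0$, the right side holds because $u$ is continuous. Otherwise $\|x_n\|\geq\epsilon$ for some $\epsilon>0$ and infinitely many $n$. For those $n$ and $t=\rho/\epsilon$ we have $u(tx_n)\leq\theta$, so the right side fails. Thus $Ux_n\to0$ exactly when $x_n\to0$, which means that $U$ is an isomorphism onto its range. \hfill$\square$

\begin{re}\rm
The proof of Proposition 1 needs only that, for one pair $r,R>0$,
$$\sup_{\|x-y\|\leq r}\|f(x)-f(y)\|<\inf_{\|x-y\|\geq R}\|f(x)-f(y)\|.$$
Uniform embeddings have this property too. Moreover, $F$ is a uniform embedding: $g(x)\to0$ as $x\to0$ by dominated convergence, while $g(x)\geq N(t_1x)$. So the same argument proves the theorem of \cite{AMM} for quasi-Banach spaces, and with it the equivalence of their coarse and uniform embeddability into a Hilbert space.
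\end{re}

\begin{re}\rm
The complex case follows from the real one. If $X$ is complex and $U$ is a real-linear isomorphism into real $L_0(\mu)$, then $x\mapsto Ux-iU(ix)$ is a complex-linear isomorphism into complex $L_0(\mu)$. In the other direction, complex $L_0(\mu)$ is real-linearly isomorphic to the real $L_0$ space over two copies of $\Omega$.
\end{re}

\end{document}
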